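\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{bthm}{Background Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Pants decompositions of random surfaces of prescribed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glue $N$ triangles at random, conditioned to give a surface of genus $g$. We show that every pants decomposition has total length at least $cN^{1/4}g^{11/12}$, except with probability exponentially small in $g$. The estimate is uniform in $N$ and $g$, and we prove the corresponding bound for Brownian surfaces. The main tool is a counterpart for triangulations of Wolpert's volume formula. We obtain it by cutting along $k$ parallel copies of a pants decomposition and then setting $k=0$.
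\end{abstract}

\maketitle

A pants decomposition of a closed oriented surface of genus $g\ge2$ is a family of $3g-3$ disjoint simple closed curves that cut it into three-holed spheres. Suppose that the surface is triangulated. We allow arbitrary oriented gluings of triangles, so loops and multiple edges may occur. The \emph{length} of a homotopy class is the least number of edges in a closed walk representing it. The \emph{total pants length} of the triangulation is the least sum of the lengths of the curves in a pants decomposition. Using the Euclidean metric on unit equilateral triangles instead changes lengths by a factor of at most two \cite[\S3.2]{GPY}.

Much of the earlier work concerns hyperbolic surfaces. Bers \cite{Bers} showed that their total pants length is bounded in terms of the genus. Buser and Sepp\"al\"a \cite{BuSe} gave a bound of order $g^2$, and Parlier \cite{Par} recently lowered it to $(g\log g)^{3/2}$. The arithmetic surfaces of Buser and Sarnak \cite{BuSa} need total length of order at least $g\log g$. Guth, Parlier and Young \cite{GPY} found that a random hyperbolic surface needs $g^{7/6-\varepsilon}$. They proved the same for a random gluing of $N$ triangles, whose genus is usually close to $N/4$.

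They then asked what happens when both $N$ and $g$ are prescribed. This two-parameter family includes triangulations that resemble hyperbolic surfaces, when $N$ is close to $4g$. It also includes the fractal surfaces of two-dimensional quantum gravity, when $g$ is fixed and $N\to\infty$. Our main theorem is a lower bound over the whole range.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $g\ge2$, let $N\ge4g-2$ be even, and let $\varepsilon>0$. A uniformly random triangulation of genus $g$ with $N$ triangles has total pants length at most $\varepsilon N^{1/4}g^{11/12}$ with probability at most $(C\varepsilon)^{6g-6}$.
\end{theorem}

(The measure may be uniform on isomorphism classes or on rooted triangulations, that is, triangulations with a marked oriented edge.)

The exponents can be understood as follows. Each handle has about $N/g$ triangles to itself, and distances in a random planar triangulation of that size are of order $(N/g)^{1/4}$. The theorem says that the average curve in any pants decomposition is longer than this by a factor of order at least $g^{1/6}$. When $N=O(g)$, this is essentially the result of \cite{GPY}.

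Here is the difficulty for larger $N$. The method of \cite{GPY} is to cut along shortest curves, count the ways of reassembling the pieces, and compare with the number of all surfaces. Their count loses a factor $C^N$. The saving available is of size $g^{O(g)}$, so it disappears once $N$ is much larger than $g\log g$. Exact generating functions for the pieces were found by Bouttier, Guitter and Miermont \cite{BGM1,BGM2}, but multiplying them together counts every choice of shortest curves separately. This introduces a factor exponential in the total length. The usual remedy in the theory of maps is to take leftmost shortest curves. In a pants decomposition, however, strands with opposite orientations can run side by side, and this rule need not single out one choice.

We remove the overcount exactly. The result holds for \emph{$q$-angulations}, meaning gluings of $q$-gons, and we state it for $q=3$ and $q=4$. Define power series $R,S$ in $x,t$ by
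\[
\begin{array}{lll}
R=t+2xRS, & S=x(S^2+2R) & \text{if } q=3,\\[2pt]
R=t+3xR^2, & S=0 & \text{if } q=4.
\end{array}
\]
We write $R_t,S_t$ for their derivatives in $t$. After differentiating, we always set $t=1$.

\begin{theorem}\label{thm:wolpert}
Fix a pants decomposition $\gamma_1,\dots,\gamma_{3g-3}$ of a surface $\Sigma$ and positive integers $\ell_1,\dots,\ell_{3g-3}$. Let $b$ be the number of pairs of pants on which the three boundary values $\ell_i$ have odd sum; this number is even. Up to isotopy and Dehn twists about the $\gamma_i$, the number of $q$-angulations of $\Sigma$ with $N$ faces in which each $\gamma_i$ has length $\ell_i$ is at most
\[
\ell_1\cdots\ell_{3g-3}\;[x^N]\left(\frac{R_t}{R}\right)^{2g-2-b}\left(\frac{S_t^2}{R}\right)^{b/2}.
\]
\end{theorem}

Apart from their parities, the lengths enter only through the product $\ell_1\cdots\ell_{3g-3}$. This is the density obtained by integrating the twists out of Wolpert's formula $\prod d\ell_i\,d\tau_i$ for the Weil--Petersson volume \cite{Wol}. The bound becomes an equality when certain degenerate surfaces are included; see \eqref{eq:exact}.

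To prove Theorem~\ref{thm:wolpert}, we cut along $k$ parallel copies of each curve. The number of resulting configurations is a polynomial in $k$. For a given triangulation, the shortest positions of the curves turn out to be the lattice points of mesh $1/k$ in a convex subset of a product of trees. Their number is also a polynomial in $k$, and its value at $k=0$ is the Euler characteristic of that convex set, namely one. So setting $k=0$ counts each triangulation once. This use of the constant term comes from Ehrhart theory. The description of curves by equivariant maps to a tree is a standard device going back to Stallings.

Since no factor depending on $N$ is lost, the estimate passes to the scaling limit.

\begin{theorem}\label{thm:brownian}
For $g\ge2$ and $\varepsilon>0$, the Brownian surface of genus $g$ and unit area has a pants decomposition of total length less than $\varepsilon g^{11/12}$ with probability at most $(C\varepsilon)^{6g-6}$.
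\end{theorem}

These results answer only half of the question in \cite{GPY}. We expect $N^{1/4}g^{11/12}$ to be the correct order up to a factor $g^{o(1)}$, but we do not prove an upper bound. We also do not settle the question, raised in the same paper, of whether total pants length concentrates near a single value.

In the first section, we bound from below the number of triangulations of each size and genus. In the second, we prove Theorem~\ref{thm:wolpert}. The third section compares the two counts and proves Theorem~\ref{thm:main}, and the last treats Brownian surfaces.

\medskip
\noindent\textbf{Notation:} The letters $c$ and $C$ stand for positive absolute constants, whose values may change from line to line. We write $[x^N]F$ for the coefficient of $x^N$ in $F$, and we put $\rho=1/(12\sqrt3)$. Homeomorphisms preserve orientation, and a tilde denotes a lift to the universal cover.

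\section{Counting triangulations of a given genus}

Let $\tau(n,g)$ be the number of rooted triangulations of genus $g$ with $2n$ triangles. We set $\tau(0,0)=1$, and all other terms that count nothing are zero. We use the recursion of Goulden and Jackson \cite{GJ} and the classical planar asymptotics, both in the form recorded in \cite{BL}.

\begin{bthm}\label{b:GJ}
For $n\ge2$,
\begin{align*}
(n+1)\tau(n,g)={}&4n(3n-2)(3n-4)\,\tau(n-2,g-1)+4(3n-1)\,\tau(n-1,g)\\
&+4\sum_{\substack{i+j=n-2\\ i,j\ge0}}\ \sum_{g_1+g_2=g}(3i+2)(3j+2)\,\tau(i,g_1)\tau(j,g_2).
\end{align*}
Moreover, $\tau(n,0)\sim\kappa\rho^{-n}n^{-5/2}$ for some $\kappa>0$.
\end{bthm}

We need a bound whose error is exponential in $g$ alone.

\begin{lemma}\label{lem:total}
If $g\ge2$ and $n\ge2g-1$, then
\[
\tau(n,g)\ge c^g\rho^{-n}n^{5(g-1)/2}g^{-g/2}.
\]
\end{lemma}

\begin{proof}
The recursion shows that $\tau(n,g)$ is nondecreasing in $n$, and that $\tau(2h-1,h)\ge h^2\tau(2h-3,h-1)$ for $h\ge2$. Since $\tau(1,1)=1$, we get $\tau(n,g)\ge(g!)^2$. This proves the lemma when $n<16g$, so assume that $n\ge16g$.

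Put $f(a,h)=(3a+2)\tau(a,h)\rho^a$, so that $f(a,0)\sim3\kappa a^{-3/2}$. Define
\[
p_1=12\rho,\qquad p_j=24\rho^2f(j-2,0)\quad(j\ge2).
\]
In genus zero the recursion reads
\[
\frac{a+1}{3a+2}f(a,0)=4\rho f(a-1,0)+4\rho^2\sum_{i+j=a-2}f(i,0)f(j,0).
\]
The last sum is asymptotic to $2f(a,0)\sum_if(i,0)$, by dominated convergence on the terms with $i\le j$. Dividing by $f(a,0)$ and letting $a\to\infty$ gives $\sum_jp_j=1$.

Let $\xi_1,\xi_2,\dots$ be independent variables with law $(p_j)$. Since $p_j\le Cj^{-3/2}$, Markov's inequality applied to $\sum_{i\le r}\min(\xi_i,m)$ gives $\Prob(\xi_1+\dots+\xi_r>m)\le Cr/\sqrt m$. Hence
\begin{equation}\label{eq:renewal}
\sum_{r\ge0}\Prob(\xi_1+\dots+\xi_r\le m)\ge c\sqrt m\qquad(m\ge1).
\end{equation}

For genus $h\ge1$, keep only the terms of the double sum with $g_1=0$ or $g_2=0$. For $n/2\le a\le n$ this gives
\begin{equation}\label{eq:step}
f(a,h)\ge\Bigl(1-\frac1n\Bigr)\Bigl(cn^2f(a-2,h-1)+\sum_{j=1}^ap_jf(a-j,h)\Bigr).
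\end{equation}
Let $m=\lfloor n/(4g)\rfloor$. For $0\le h\le g$, let $\mu_h$ be the minimum of $f(a,h)$ over the range $n-(g-h)(m+2)\le a\le n$. All these ranges lie in $[n/2,n]$. Substitute \eqref{eq:step} repeatedly into its own sum, discarding a term as soon as the indices $j$ add up to more than $m$. Each surviving term acquires at most $m+1$ factors $1-1/n$, whose product is bounded below. By \eqref{eq:renewal},
\[
\mu_h\ge cn^2\sqrt m\;\mu_{h-1}.
\]
Since $\mu_0\ge cn^{-3/2}$, we obtain $f(n,g)\ge c^gn^{2g-3/2}(n/g)^{g/2}$. Dividing by $(3n+2)\rho^n$ gives the lemma.
\end{proof}

\section{Lengths and twists for combinatorial surfaces}

In this section we prove Theorem~\ref{thm:wolpert}. We fix $\Sigma$, the pants decomposition $P=\gamma_1\cup\dots\cup\gamma_{3g-3}$, an orientation of each $\gamma_i$, and the numbers $q$, $N$ and $\ell_i$. Put $L=\sum_i\ell_i$.

Gluing combinatorial pairs of pants does not always produce a $q$-angulation. For instance, the result may have edges that lie in no face. The generating functions include these degenerate objects, so we must check that they make a nonnegative contribution at $k=0$. Passing to dual graphs lets us treat all cases together.

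\subsection{Nets and diagrams}

A \emph{net} in a compact surface is a finite embedded graph whose vertices lie in the interior and have degree $q$. Edges may end on the boundary. We also allow \emph{circles}, which are closed components without vertices. The components of the complement of a net are its \emph{regions}. The $q$-angulations of $\Sigma$ are dual to the nets whose regions are all discs.

The \emph{length} of a path in general position is the number of times it crosses the net. A closed curve is \emph{minimal} if no freely homotopic curve is shorter. For the net dual to a $q$-angulation, the length of a minimal curve is the length of its homotopy class as defined in the introduction. A line in the universal cover is \emph{geodesic} if each of its segments is a shortest path between its endpoints. A geodesic line visits each region at most once.

Lifts of an essential simple minimal curve are geodesic. To see this, let its length be $\ell$ and pass to the corresponding annular cover. A closed curve that winds $m$ times around the annulus can be smoothed at its self-crossings into disjoint simple curves, at least $m$ of which are essential. So it has length at least $m\ell$. A shortcut for a segment of the lift would contradict this for large $m$.

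A net in a pair of pants or an annulus is \emph{tight} if it meets every boundary component, its regions are discs, and every boundary curve is minimal. Capping the holes and dualizing identifies tight nets with the planar maps with tight boundaries of \cite{BGM1,BGM2}. (The word has a different meaning in \cite{GPY}.) We count tight nets up to homeomorphisms preserving each boundary component, with weight $x$ per vertex.

\begin{bthm}[Bouttier, Guitter and Miermont]\label{b:BGM}
The generating function of tight pairs of pants with three prescribed positive boundary lengths of sum $s$ is
\[
R^{s/2-1}R_t\quad\text{if $s$ is even},\qquad R^{(s-1)/2}S_t\quad\text{if $s$ is odd}.
\]
The generating function of tight annuli with both boundary lengths equal to $\ell\ge1$, and with one endpoint of the net marked on the first boundary, is $R^\ell$.
\end{bthm}

The formula for pants is \cite[Theorem 1.1]{BGM1} for even face degrees and \cite[Theorem A.1]{BGM2} in general. The formula for annuli is the count of tight cylinders in \cite{BGM2}.

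Let $P_k$ consist of $k$ parallel copies of each curve of $P$. It cuts $\Sigma$ into pairs of pants and annuli, which we call \emph{pieces}. Let $\HH$ be the group of homeomorphisms of $\Sigma$ isotopic to products of Dehn twists about the $\gamma_i$, and let $\HH_k$ be the subgroup preserving $P_k$. Equivalently, $\HH_k$ consists of all homeomorphisms that preserve each oriented curve of $P_k$.

A \emph{$k$-diagram} is a net in $\Sigma$ with $N$ vertices that crosses each copy of $\gamma_i$ transversely $\ell_i$ times and is tight in every piece.

\begin{lemma}\label{lem:diagrams}
Up to $\HH_k$, the number of $k$-diagrams is
\begin{equation}\label{eq:diagrams}
\ell_1\cdots\ell_{3g-3}\;[x^N]\,R^{kL}\left(\frac{R_t}{R}\right)^{2g-2-b}\left(\frac{S_t^2}{R}\right)^{b/2}.
\end{equation}
If an element of $\HH_k$ preserves a $k$-diagram $G$, then it is isotopic to the identity through homeomorphisms preserving $G$.
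\end{lemma}

\begin{proof}
A nontrivial automorphism of a planar map is a rotation of the sphere, so it cannot preserve three faces. Thus tight pairs of pants have no nontrivial automorphisms. Neither do marked annuli. An element of $\HH_k$ that preserves $G$ therefore preserves every oriented cell of $G\cup P_k$, first in the pants and then in the annuli. This gives the second statement.

For each tight pair of pants, choose once and for all an endpoint on each boundary. For each marked tight annulus, choose an endpoint on its second boundary. In a diagram, the chosen point of the pair of pants to the left of $\gamma_i$ marks the first annulus. The chosen point of that annulus marks the second, and so on. After $k-1$ annuli, we reach one of the $\ell_i$ endpoints on the boundary of the pair of pants to the right. So a class of diagrams is the same as a choice of the tight pants, together with $k-1$ marked annuli and one of $\ell_i$ twists for each $i$. The perimeters of the pants add up to $2L$, and Background Theorem~\ref{b:BGM} gives \eqref{eq:diagrams}.
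\end{proof}

Tightness in each piece is equivalent to a global condition. A similar local-to-global property was proved by Colin de Verdi\`ere and Lazarus \cite{CL}.

\begin{lemma}\label{lem:global}
Let $G$ be a net in $\Sigma$ with $N$ vertices that crosses each copy of $\gamma_i$ transversely $\ell_i$ times. Then $G$ is a $k$-diagram if and only if every curve of $P_k$ is minimal and no component of $G$ lies in a disc.
\end{lemma}

\begin{proof}
Suppose the two conditions hold. Then the boundary curves are minimal in each piece. A simple closed curve in a piece that misses $G$ cannot be parallel to the boundary, since $\ell_i>0$. So it bounds a disc in the piece, and this disc misses $G$. Hence the regions in each piece are discs.

Conversely, let $G$ be a diagram. In each lifted piece, the boundary lines are geodesic. Consider a path in $\widetilde\Sigma$ between two points of a line $\lambda$ of $\widetilde P_k$. The lifted pieces are arranged in a tree. So if the path meets a line other than $\lambda$, it contains an arc in a single piece with both ends on one such line. Replace the arc by the segment of that line, pushed slightly out of the piece. This does not increase the length, and it reduces the number of intersections with $\widetilde P_k$. Eventually the path consists of arcs in the two pieces adjacent to $\lambda$, each with both ends on $\lambda$. Thus $\lambda$ is geodesic in $\widetilde\Sigma$.

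If a curve of length $\ell'$ is homotopic to $\gamma_i$, its $m$th power now gives $m\ell'+O(1)\ge m\ell_i$. So the curves of $P_k$ are minimal.

Finally, a component of $G$ lying in a disc lifts to a compact component of $\widetilde G$. This is surrounded by a simple closed curve disjoint from $\widetilde G$, so no geodesic line crosses it. It therefore lies in the interior of a piece, which contradicts the fact that the regions there are discs.
\end{proof}

We now hold the net fixed and move the curves. A \emph{minimal position} of $P_k$ for a net $G$ is a multicurve isotopic to $P_k$, transverse to $G$, whose components are all minimal. We call $G$ \emph{admissible} if it has $N$ vertices, no component of $G$ lies in a disc, and $P$ has a minimal position with lengths $\ell_i$. Taking parallel copies then gives a minimal position of $P_k$ for every $k$.

By Lemma~\ref{lem:global}, a net is admissible exactly when its $\HH$-orbit contains a $k$-diagram. In particular, there are finitely many orbits of admissible nets. The duals of the $q$-angulations in Theorem~\ref{thm:wolpert} are admissible, because shortest representatives of disjoint simple curves can be chosen simple and disjoint. For this standard fact, see \cite{FHS}, or the proof of \cite[Proposition 1]{GPY}.

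\subsection{Minimal positions as points of a convex set}

Let $\pi=\pi_1\Sigma$, and let $\T$ be the tree dual to $\widetilde P$, with edges of length one. The orientations of the $\gamma_i$ orient its edges, and $\pi$ preserves these orientations. Subdividing every edge into $k$ equal parts gives the tree $\T_k$ dual to $\widetilde P_k$. The tree dual to any multicurve isotopic to $P_k$ is canonically identified with $\T_k$ by lifting the isotopy.

Fix an admissible net $G$. A \emph{height} is a $\pi$-equivariant map $h$ from the vertices of $\widetilde G$ to $\T$. Choosing one lift of each vertex identifies the space of heights with $\T^N$. Define
\[
\LL(h)=\sum_{e}d_\T\bigl(h(\tilde e^-),h(\tilde e^+)\bigr)+\sum_{\sigma}\|\sigma\|.
\]
Here $e$ runs over the edges of $G$, and $\tilde e^\pm$ are the endpoints of a lift of $e$. In the second sum, $\sigma$ runs over the circles of $G$, and $\|\sigma\|$ is the translation length of $\sigma$ on $\T$.

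Distance in a tree is convex, so $\LL$ is a convex function on $\T^N$. Let $K$ be the set where it attains its minimum, and let $K_k\subset K$ consist of the heights whose values are vertices of $\T_k$. A position of $P_k$ transverse to $G$ determines a height with such values: each vertex of $\widetilde G$ goes to the lifted piece containing it.

\begin{proposition}\label{prop:heights}
The minimum of $\LL$ is $L$. Taking heights gives a bijection from the minimal positions of $P_k$, up to isotopies preserving $G$, onto $K_k$.
\end{proposition}

\begin{proof}
Let $h$ be any height whose values are vertices of $\T_k$. Extend it equivariantly to $\widetilde G$ by mapping each edge monotonically onto a segment, and each lifted circle monotonically onto its axis or to a fixed vertex. Since $\T$ is contractible and $\pi$ acts freely on $\widetilde\Sigma$, we can extend further to an equivariant map $F:\widetilde\Sigma\to\T$. We take $F$ transverse to the midpoints of the edges of $\T_k$. The preimage of these midpoints projects to a closed one-manifold in $\Sigma$ of length $k\LL(h)$.

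Let $m$ be one of the midpoints. Its stabilizer is generated by a conjugate of some $\gamma_i$. The quotient of $F^{-1}(m)$ by this stabilizer is a compact one-manifold in the corresponding annular cover, and it embeds in $\Sigma$. By equivariance and compactness, $F$ is at bounded distance from the standard projection $\widetilde\Sigma\to\T$. So the two ends of the annulus are sent to opposite sides of $m$. The one-manifold must therefore contain a core curve of the annulus, and this curve has length at least $\ell_i$.

Summing over the orbits of midpoints gives $\LL(h)\ge L$. As $k$ varies, these heights are dense, so $\LL\ge L$ everywhere. On the other hand, a minimal position crosses $G$ exactly $kL$ times, so its height satisfies $\LL\le L$. Thus the minimum is $L$, and the heights of minimal positions lie in $K_k$. Equality also shows that in a minimal position, each edge and each lifted circle of $\widetilde G$ traces a path without backtracking in $\T_k$.

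Next let $h\in K_k$, and carry out the construction above. Since equality holds and $\ell_i>0$, each midpoint $m$ gives exactly one core curve, and that curve has length $\ell_i$. The other components are contractible and miss $G$. By admissibility, the discs they bound miss $G$ too. The core curves form a minimal position of $P_k$. Outside the discs belonging to $m$, the line in $F^{-1}(m)$ separates the points sent to one side of $m$ from those sent to the other side. So the lines are arranged as their midpoints are in $\T_k$, and the height of this position is $h$. This proves surjectivity.

Finally, suppose that two minimal positions have the same height. Each edge and each lifted circle crosses corresponding lines of the two positions in the same order. After an isotopy preserving $G$, we may assume that corresponding lines meet $\widetilde G$ in the same points. Each line is geodesic, so it visits distinct regions. Two of its crossing points are therefore consecutive exactly when they border a common region. It follows that corresponding lines cross each region in arcs with the same endpoints.

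The regions of $\widetilde G$ are simply connected, because $\widetilde G$ has no compact component. So in $\Sigma$ cut along $G$, the two positions give systems of disjoint simple arcs that are homotopic relative to their endpoints. Such systems are isotopic relative to the boundary. This proves injectivity.
\end{proof}

\subsection{Setting $k$ equal to zero}

The space $\T^N$ is a union of cubes. The orientations of the edges of $\T$ give each cube coordinates $t_1,\dots,t_N\in[0,1]$. Cutting along the hyperplanes $t_i=t_j$ triangulates $\T^N$.

On a cube, each term of $\LL$ is either affine or of the form $|t_i-t_j|$. So $\LL$ is affine on every simplex, and $K$ is a subcomplex. Being nonempty and convex, it is contractible. On an open simplex of dimension $d$, the coordinates other than $0$ and $1$ take $d$ distinct values in a prescribed order. An open $d$-simplex of $K$ therefore contains exactly $\binom{k-1}{d}$ points of $K_k$.

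Let $\Lambda$ be the stabilizer of $G$ in $\HH$, modulo isotopies preserving $G$. A lift of an element of $\Lambda$ acts on the vertices of $\widetilde G$ and on the oriented tree $\T$. This gives a simplicial action of $\Lambda$ on $K$, which does not depend on the choice of lifts.

\begin{lemma}\label{lem:euler}
The group $\Lambda$ acts freely on $K$ with finitely many orbits of simplices. Up to $\HH_k$, the number of $k$-diagrams in the $\HH$-orbit of $G$ is a polynomial in $k$ whose value at zero is $\chi(K/\Lambda)$. This value is always $0$ or $1$, and it is $1$ if $G$ is dual to a $q$-angulation.
\end{lemma}

\begin{proof}
For $\phi\in\HH$, Lemma~\ref{lem:global} says that $\phi^{-1}(G)$ is a $k$-diagram if and only if $\phi(P_k)$ is a minimal position for $G$. By Proposition~\ref{prop:heights}, the classes of diagrams in the orbit of $G$ thus correspond bijectively to $K_k/\Lambda$. By Lemma~\ref{lem:diagrams}, this set is finite and $\Lambda$ acts freely on $K_k$.

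The barycenter of a $d$-simplex lies in $K_{d+1}$, and $d\le N$. So the action on simplices is free and has finitely many orbits. If there are $a_d$ orbits in dimension $d$, then
\[
|K_k/\Lambda|=\sum_{d=0}^Na_d\binom{k-1}{d}.
\]
At $k=0$ the right side is $\sum_d(-1)^da_d=\chi(K/\Lambda)$. If $\Lambda$ is trivial, this equals $1$, since $K$ is contractible.

Suppose that $G$ is dual to a $q$-angulation. An element of $\Lambda$ is an automorphism of this $q$-angulation, so it is represented by a homeomorphism of finite order. Its mapping class lies in the torsion-free group generated by the twists, and hence is trivial. In genus at least two, a homeomorphism of finite order that is isotopic to the identity is the identity. So $\Lambda$ is trivial.

It remains to show that $\chi(K/\Lambda)=0$ when $\Lambda$ is nontrivial. In that case $\Lambda$ is infinite, since it acts freely on a contractible complex of finite dimension. Let $\Lambda_0$ be the subgroup of finite index that preserves each vertex and each oriented edge of $G$. Let $\Lambda_1$ be the kernel of the map from $\Lambda_0$ to the twist group $\mathbb Z^{3g-3}$.

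We claim that $\Lambda_1$ is abelian. An element $\phi\in\Lambda_1$ has a lift $\tilde\phi$ that commutes with $\pi$ and acts trivially on $\T$. For each component $G_j$ that is not a circle, choose a vertex $\tilde v_j$ above it and write $\tilde\phi(\tilde v_j)=\alpha_j\tilde v_j$ with $\alpha_j\in\pi$. Then $\alpha_j^{-1}\tilde\phi$ fixes every vertex of the lifted component through $\tilde v_j$. Hence $\alpha_j$ centralizes the image of $\pi_1G_j$ in $\pi$. This image is nontrivial, as $G_j$ does not lie in a disc, so its centralizer is cyclic or trivial. Thus $\phi\mapsto(\alpha_j)_j$ is a homomorphism to an abelian group. Its kernel acts trivially on $K$, so it is injective. This proves the claim.

The group $\Lambda_0$ is therefore infinite and metabelian, so it has a nontrivial abelian normal subgroup. By Rosset's theorem \cite{Ros}, a finite aspherical complex whose fundamental group has such a subgroup has Euler characteristic zero. Hence $\chi(K/\Lambda_0)=0$, and so $\chi(K/\Lambda)=0$.
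\end{proof}

Write $\chi(G)$ for the number $\chi(K/\Lambda)$. Summing the polynomials of Lemma~\ref{lem:euler} over the $\HH$-orbits of admissible nets gives \eqref{eq:diagrams} for every $k\ge1$. Since $R$ has constant term $1$, the expression \eqref{eq:diagrams} is itself a polynomial in $k$. The two polynomials therefore agree at $k=0$:
\begin{equation}\label{eq:exact}
\sum_{[G]}\chi(G)=\ell_1\cdots\ell_{3g-3}\;[x^N]\left(\frac{R_t}{R}\right)^{2g-2-b}\left(\frac{S_t^2}{R}\right)^{b/2}.
\end{equation}
Every term on the left is nonnegative, and every $q$-angulation contributes $1$. This proves Theorem~\ref{thm:wolpert}.

\begin{remark}
When $N=0$, an admissible net is a multicurve. In this case \eqref{eq:exact} says that, up to twists, there are $\prod\ell_i$ multicurves with intersection numbers $\ell_i$ if $b=0$, and none otherwise. This agrees with the Dehn--Thurston classification.
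\end{remark}

\section{Counting short pants decompositions}

We now take $q=3$ and $N=2n$, and we estimate the coefficient in Theorem~\ref{thm:wolpert}.

\begin{lemma}\label{lem:coeff}
If $g\ge2$, $n\ge2g-1$, and $0\le b\le2g-2$ is even, then
\[
[x^{2n}]\left(\frac{R_t}{R}\right)^{2g-2-b}\left(\frac{S_t^2}{R}\right)^{b/2}\le\frac{C^g\rho^{-n}}{n}\Bigl(\frac ng\Bigr)^{g-1}.
\]
\end{lemma}

\begin{proof}
Put $y=x^2$ and $u=xS$. The defining equations become
\[
R=\frac{t}{1-2u},\qquad u(1-u)(1-2u)=2yt.
\]
The derivative of this cubic in $u$ is $D=1-6u+6u^2$. At $t=1$ we find
\[
\frac{du}{dy}=\frac2D,\qquad \frac{R_t}{R}=\frac{(1-2u)^2}{D},\qquad \frac{S_t^2}{R}=\frac{2u(1-u)(1-2u)^2}{D^2}.
\]
So we need the coefficient of $y^n$ in
\[
F(y)=\frac{(1-2u)^{4g-4-b}\bigl(2u(1-u)\bigr)^{b/2}}{D^{2g-2}}.
\]

The series $u(y)$ has nonnegative coefficients. Its radius of convergence is $\rho$, where it reaches the smaller root $u_c=(3-\sqrt3)/6$ of $D$. For $|y|<\rho$ we thus have $|u|<u_c<1/4$, and hence $|D|\ge3|u-u_c|$. Since $u_c$ is a critical point of the cubic, $|y-\rho|\le C|u-u_c|^2$. Therefore
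\[
|F'(y)|\le C^g|D|^{-2g}\le C^g|1-y/\rho|^{-g}.
\]
Let $\delta=g/(2n)\le1/2$ and $r=1-\delta$. Cauchy's formula on the circle $|y|=r\rho$ gives
\[
n\,[y^n]F\le C^g(r\rho)^{-n}\,\delta^{-(g-2)}\int_0^{2\pi}\frac{d\theta}{2\pi|1-re^{i\theta}|^2}.
\]
The integral equals $1/(1-r^2)\le1/\delta$, and $r^{-n}\le e^g$. The lemma follows.
\end{proof}

We can now count the triangulations with total pants length at most $L$, where $L$ is any positive real number. Each one arises in Theorem~\ref{thm:wolpert} for some topological type of pants decomposition and some lengths $\ell_i\ge1$ with $\sum\ell_i\le L$. The topological types correspond to trivalent graphs with $2g-2$ vertices, and there are at most $(Cg)^g$ of these \cite[Lemma 1]{GPY}. For the lengths, we have
\begin{equation}\label{eq:lengths}
\sum_{\ell_1+\dots+\ell_{3g-3}\le L}\ell_1\cdots\ell_{3g-3}=\binom{\lfloor L\rfloor+3g-3}{6g-6}\le\Bigl(\frac{CL}{g}\Bigr)^{6g-6}.
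\end{equation}
By Theorem~\ref{thm:wolpert} and Lemma~\ref{lem:coeff}, the number of isomorphism classes with total pants length at most $L$ is at most
\[
\Bigl(\frac{CL}{g}\Bigr)^{6g-6}\rho^{-n}n^{g-2}.
\]

A triangulation has at most $6n$ rootings. So for either of our two measures, the probability in question is at most $6n/\tau(n,g)$ times this number. By Lemma~\ref{lem:total}, it is at most
\[
\Bigl(\frac{CL}{g}\Bigr)^{6g-6}\frac{n^{g-1}g^{g/2}}{n^{5(g-1)/2}}\le\Bigl(\frac{CL}{n^{1/4}g^{11/12}}\Bigr)^{6g-6}.
\]
Taking $L=\varepsilon N^{1/4}g^{11/12}$ proves Theorem~\ref{thm:main}.

\begin{remark}
If the topological type of the pants decomposition is fixed in advance, the factor $(Cg)^g$ is absent. The same computation then gives Theorem~\ref{thm:main} with $g^{13/12}$ in place of $g^{11/12}$.
\end{remark}

\section{Brownian surfaces}

Fix $g\ge2$. Let $Q_n$ be a uniformly random rooted bipartite quadrangulation of genus $g$ with $n$ faces, with its graph metric multiplied by $n^{-1/4}$. We use the following results.

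\begin{bthm}\label{b:brown}
\leavevmode
\begin{enumerate}
\item The number of rooted bipartite quadrangulations of genus $g$ with $n$ faces is asymptotic to $t_g12^nn^{5(g-1)/2}$ as $n\to\infty$ \cite{BC}, and $t_g\ge c^gg^{-g/2}$ \cite{BGR}.
\item The spaces $Q_n$ converge in law, in the Gromov--Hausdorff topology, to a random geodesic space $B$ \cite{BM}.
\item Almost surely $B$ is homeomorphic to $\Sigma$. Along a subsequence, the spaces can be coupled so that the convergence is almost sure and $1$-regular. In particular, there is almost surely a $\delta>0$ such that, for all large $n$ in the subsequence, every loop in $Q_n$ of diameter less than $\delta$ is contractible \cite{Bet}.
\end{enumerate}
\end{bthm}

The space $B$ is the Brownian surface of unit area. Other conventions multiply its metric by an absolute constant, which does not affect Theorem~\ref{thm:brownian}. Write $T(\cdot)$ for the infimum of the total length of a pants decomposition.

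For $q=4$, only $b=0$ contributes to Theorem~\ref{thm:wolpert}. With $s=\sqrt{1-12x}$, we have $R_t/R=(1+s)/(2s)$. Singularity analysis gives
\[
[x^n]\Bigl(\frac{R_t}{R}\Bigr)^{2g-2}\sim\frac{12^nn^{g-2}}{4^{g-1}(g-2)!}\qquad(n\to\infty).
\]
We repeat the count of the last section with $L=\varepsilon n^{1/4}g^{11/12}$, using \eqref{eq:lengths} and allowing $4n$ rootings. The powers of $n$ cancel against those in part (1), and we obtain
\begin{equation}\label{eq:quad}
\limsup_{n\to\infty}\Prob\bigl(T(Q_n)\le\varepsilon g^{11/12}\bigr)\le\frac{(Cg)^g\,(C\varepsilon g^{-1/12})^{6g-6}}{(g-2)!\;t_g}\le(C\varepsilon)^{6g-6}.
\end{equation}

It remains to pass to the limit. Work in the coupling of part (3), and decrease $\delta$ so that loops of diameter less than $\delta$ in $B$ are contractible as well. For large $n$, we transfer a loop from $B$ to $Q_n$ as follows. Subdivide it into arcs of diameter less than $\delta/100$, choose nearby vertices of $Q_n$ for the division points, and join these vertices by shortest paths. Two choices give homotopic results, since they can be compared through loops of diameter less than $\delta$. For the same reason, a finely subdivided homotopy transfers to a homotopy. The reverse transfer is defined in the same way and gives an inverse. So we obtain an isomorphism of fundamental groups.

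By the Dehn--Nielsen theorem, this isomorphism is induced by a homeomorphism, possibly reversing orientation. It therefore takes pants decompositions to pants decompositions. For a fixed rectifiable loop in $B$, use the same subdivision for every $n$. The transferred loop then has length at most the original length plus $o(1)$. Hence $\limsup T(Q_n)\le T(B)$ almost surely along the subsequence. Fatou's lemma and \eqref{eq:quad} now give
\[
\Prob\bigl(T(B)<\varepsilon g^{11/12}\bigr)\le(C\varepsilon)^{6g-6},
\]
which is Theorem~\ref{thm:brownian}.

\begin{thebibliography}{BGM2}

\bibitem[BC]{BC} E.~A. Bender and E.~R. Canfield, \emph{The asymptotic number of rooted maps on a surface}, J. Combin. Theory Ser. A \textbf{43} (1986), 244--257.

\bibitem[BGR]{BGR} E.~A. Bender, Z. Gao and L.~B. Richmond, \emph{The map asymptotics constant $t_g$}, Electron. J. Combin. \textbf{15} (2008), R51.

\bibitem[Ber]{Bers} L. Bers, \emph{An inequality for Riemann surfaces}, in Differential Geometry and Complex Analysis, Springer, 1985, 87--93.

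\bibitem[Bet]{Bet} J. Bettinelli, \emph{The topology of scaling limits of positive genus random quadrangulations}, Ann. Probab. \textbf{40} (2012), 1897--1944.

\bibitem[BM]{BM} J. Bettinelli and G. Miermont, \emph{Compact Brownian surfaces II. Orientable surfaces}, arXiv:2212.12511.

\bibitem[BGM1]{BGM1} J. Bouttier, E. Guitter and G. Miermont, \emph{Bijective enumeration of planar bipartite maps with three tight boundaries, or how to slice pairs of pants}, arXiv:2104.10084.

\bibitem[BGM2]{BGM2} J. Bouttier, E. Guitter and G. Miermont, \emph{Enumeration of maps with tight boundaries and the Zhukovsky transformation}, arXiv:2406.13528.

\bibitem[BL]{BL} T. Budzinski and B. Louf, \emph{Local limits of uniform triangulations in high genus}, Invent. Math. \textbf{223} (2021), 1--47.

\bibitem[BSa]{BuSa} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994), 27--56.

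\bibitem[BSe]{BuSe} P. Buser and M. Sepp\"al\"a, \emph{Symmetric pants decompositions of Riemann surfaces}, Duke Math. J. \textbf{67} (1992), 39--55.

\bibitem[CL]{CL} \'E. Colin de Verdi\`ere and F. Lazarus, \emph{Optimal pants decompositions and shortest homotopic cycles on an orientable surface}, J. ACM \textbf{54} (2007), Art.~18.

\bibitem[FHS]{FHS} M. Freedman, J. Hass and P. Scott, \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. \textbf{14} (1982), 385--391.

\bibitem[GJ]{GJ} I.~P. Goulden and D.~M. Jackson, \emph{The KP hierarchy, branched covers, and triangulations}, Adv. Math. \textbf{219} (2008), 932--951.

\bibitem[GPY]{GPY} L. Guth, H. Parlier and R. Young, \emph{Pants decompositions of random surfaces}, Geom. Funct. Anal. \textbf{21} (2011), 1069--1090; arXiv:1011.0612.

\bibitem[Par]{Par} H. Parlier, \emph{The full length of short pants}, arXiv:2611.12473.

\bibitem[Ros]{Ros} S. Rosset, \emph{A vanishing theorem for Euler characteristics}, Math. Z. \textbf{185} (1984), 211--215.

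\bibitem[Wol]{Wol} S. Wolpert, \emph{On the Weil--Petersson geometry of the moduli space of curves}, Amer. J. Math. \textbf{107} (1985), 969--997.

\end{thebibliography}

\end{document}
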